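\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf{Remark}}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\mpl}{\mathrm{mpl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\stu}{\mathbin{\natural}}

\begin{document}

\title[Square-free solutions of level 2]{Square-free solutions of the Yang-Baxter equation of level 2: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
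Gateva-Ivanova and Majid characterized the finite square-free solutions of multipermutation level 2 by their automorphisms, their graphs and their decompositions as strong twisted unions. We give a short proof, directly from the definitions and for sets of any cardinality. One implication in the original statement is false, as its authors later noted. We show that it holds for graphs with at most two nontrivial components, and give a counterexample of the least possible order, six.
\end{abstract}
\maketitle

\section{Introduction}

Drinfeld \cite{Dri} asked for a study of the braid relation for maps of sets, and Etingof, Schedler and Soloviev \cite{ESS} introduced the multipermutation level to measure how far an involutive solution is from a single point. For square-free solutions the first interesting level is 2. It is described in several ways by the main theorem of Gateva-Ivanova and Majid \cite[Theorem 5.24]{GM}, which we reprove here as Theorem~\ref{main}. We first fix the notation, which is that of \cite{GM}.

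\begin{definition}
Let $X$ be a nonempty set, finite or infinite, and write a map $r:X\times X\to X\times X$ as
\[
r(a,b)=({}^ab,\,a^b)=(\Lcal_a(b),\,\Rcal_b(a)).
\]
We call $(X,r)$ a \emph{square-free solution} if all $\Lcal_a,\Rcal_a$ are bijective, $r^2=\id$, $r(a,a)=(a,a)$ for all $a$, and $r^{12}r^{23}r^{12}=r^{23}r^{12}r^{23}$ on $X^3$. It is \emph{trivial} if $r(a,b)=(b,a)$ for all $a,b$. The subgroup of $\Sym(X)$ generated by the $\Lcal_a$ is denoted by $\Gcal$, and \emph{orbit} means $\Gcal$-orbit.
\end{definition}

From now on $(X,r)$ is a square-free solution. Comparing first coordinates in the braid relation gives
\[
\textbf{l1}:\qquad \Lcal_a\Lcal_b=\Lcal_{{}^ab}\,\Lcal_{a^b}\quad\text{for all } a,b\in X.
\]
The next fact is contained in \cite[Theorem 1.13]{GM}. It has a one-line proof.

\begin{lemma}[Condition \textbf{lri}]
$\Rcal_b=\Lcal_b^{-1}$ for all $b\in X$.
\end{lemma}
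\begin{proof}
Evaluate \textbf{l1} at $a^b$. Since $\Lcal_{a^b}$ fixes $a^b$ and $r^2=\id$, we get $\Lcal_a\Lcal_b(a^b)=\Lcal_{{}^ab}(a^b)=a=\Lcal_a(a)$. Hence $\Lcal_b(a^b)=a$.
\end{proof}

\begin{definition}
As in \cite{JPZ}, the solution is \emph{2-reductive} if it satisfies
\[
\textbf{red}:\qquad \Lcal_{{}^ab}=\Lcal_b\quad\text{for all } a,b\in X.
\]
This says that $b\mapsto\Lcal_b$ is constant on each orbit. By \textbf{lri} it is also equivalent to $\Lcal_{b^a}=\Lcal_b$ for all $a,b$.
\end{definition}

\begin{remark}\label{corrections}
As printed, \cite[Theorem 5.24]{GM} needs two corrections. First, it asserts that a nontrivial abelian $\Gcal$ forces level 2. This is false. The authors say so in \cite[Section 2]{GM2}, and counterexamples are given in \cite{GC}, in \cite[Theorem 3.1]{CJO} and in Example~\ref{six} below. Second, its condition on strong twisted unions also holds for the trivial solution, which has to be excluded. We prove everything else that the theorem asserts.
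\end{remark}

The idea of comparing each condition with \textbf{red} comes from \cite[Lemma 5.25]{GM}. Short arguments for the statements about $\Aut(X,r)$ and $\Gcal$ are already known, see \cite[Section 2]{GM2} and \cite[Section 3]{JPZ}. We include them in Section~2 for completeness and claim nothing new there.

The simplification concerns the conditions on graphs and on unions. For these \cite{GM2} refers back to \cite{GM}, and for graphs so does \cite{GC}. The proof in \cite{GM} uses a structure theorem for components obtained by chasing diagrams (Theorem 5.22), a case analysis with the cyclic conditions (Lemma 5.26), and a passage from unions to automorphisms. Here they are all replaced by Lemmas~\ref{unionlemma} and~\ref{graphlemma}, whose proofs take a few lines each. No outside result is used.

\section{Automorphisms and multipermutation level}

\begin{definition}
$\Aut(X,r)$ is the group of all $\varphi\in\Sym(X)$ such that $\varphi\times\varphi$ commutes with $r$. By \textbf{lri}, this means that $\varphi\Lcal_b=\Lcal_{\varphi(b)}\varphi$ for all $b\in X$.
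\end{definition}

\begin{lemma}\label{autlemma}
$\Gcal\subseteq\Aut(X,r)$ if and only if \textbf{\upshape red} holds. In this case $\Gcal$ is abelian.
\end{lemma}
\begin{proof}
$\Lcal_a$ is an automorphism exactly when $\Lcal_a\Lcal_b=\Lcal_{{}^ab}\Lcal_a$ for all $b$. By \textbf{l1} this is the same as $\Lcal_{a^b}=\Lcal_a$ for all $b$. Under \textbf{red}, \textbf{l1} reads $\Lcal_a\Lcal_b=\Lcal_b\Lcal_a$.
\end{proof}

\begin{definition}\cite{ESS}
Let $[a]=\{b\in X\mid\Lcal_b=\Lcal_a\}$. The \emph{retraction} $\Ret(X,r)$ is the square-free solution on the set of these classes given by $([a],[b])\mapsto([{}^ab],[a^b])$. The \emph{multipermutation level} $\mpl(X,r)$ is the least $m\geq0$, if there is one, such that $\Ret^m(X,r)$ has one element.
\end{definition}

The retraction is well defined. Indeed, ${}^ab$ depends on $a$ only through $[a]$, and $a^b$ depends on $b$ only through $[b]$. By \textbf{l1}, the classes $[{}^ab]$ and $[a^b]$ then depend only on $[a]$ and $[b]$.

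\begin{lemma}\label{levellemma}
$\mpl(X,r)\leq1$ if and only if $(X,r)$ is trivial, and $\mpl(X,r)\leq2$ if and only if \textbf{\upshape red} holds.
\end{lemma}
\begin{proof}
The retraction has one element exactly when ${}^ab$ is independent of $a$, that is, when ${}^ab={}^bb=b$ for all $a,b$. Applied to $\Ret(X,r)$, this shows that $\mpl(X,r)\le 2$ exactly when $[{}^ab]=[b]$ for all $a,b$.
\end{proof}

\section{Strong twisted unions}

A subset $Z\subseteq X$ is \emph{$r$-invariant} if $r(Z\times Z)\subseteq Z\times Z$. By \textbf{lri} this means that $\Lcal_z(Z)=Z$ for all $z\in Z$, so every union of orbits is $r$-invariant. Let an $r$-invariant set $Z$ be the disjoint union of nonempty $r$-invariant sets $A$ and $B$. For $z\in Z$, the permutation $\Lcal_z$ preserves $Z$ and one of $A,B$, so it preserves both.

\begin{definition}\cite[Definition 4.3]{GM}
Such a set $Z$ is a \emph{strong twisted union}, $Z=A\stu B$, if
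\[
\textbf{stu}:\qquad \Lcal_{b^a}|_A=\Lcal_b|_A,\qquad \Lcal_{{}^ba}|_B=\Lcal_a|_B\qquad\text{for all } a\in A,\ b\in B.
\]
\end{definition}

In \cite{GM} the second equality is written with $\Rcal$ in place of $\Lcal$, which is equivalent by \textbf{lri}. It is also required there that the left action of $B$ on $A$ and the right action of $A$ on $B$ respect the relations $xy=({}^xy)(x^y)$. Inside a solution this is automatic, by \textbf{l1} and its inverse.

\begin{lemma}\label{unionlemma}
{\upshape(a)} If \textbf{\upshape red} holds, then each orbit is a trivial solution, and $A\cup B=A\stu B$ for any disjoint nonempty unions of orbits $A,B$.

{\upshape(b)} If $X$ is partitioned into $r$-invariant trivial solutions $X_i$ with $X=X_i\stu(X\setminus X_i)$ for every $i$, then \textbf{\upshape red} holds.
\end{lemma}
\begin{proof}
(a) For $a,b$ in the same orbit, ${}^ab={}^bb=b$. The equalities \textbf{stu} are restrictions of \textbf{red}.

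(b) Let $a\in X_i$ and $b\in X$. If $b\in X_i$, then ${}^ba=a$. Otherwise ${}^ba\in X_i$, so $\Lcal_{{}^ba}$ and $\Lcal_a$ are both the identity on $X_i$, and they agree on $X\setminus X_i$ by \textbf{stu}. In both cases $\Lcal_{{}^ba}=\Lcal_a$.
\end{proof}

\section{Graphs and solutions of level 2}

\begin{definition}\cite[Definitions 5.1, 5.17]{GM}
The graph $\Gamma(X,r)$ has vertex set $X$ and an arrow $x\to{}^ax$ labelled $a$ for all $a,x\in X$. Its connected components are the orbits. For a component $Y$ put
\[
\lambda_a=\Lcal_a|_Y,\qquad \Ecal=\{a\in X\mid\lambda_a\neq\id_Y\}.
\]
Thus $\Ecal$ consists of the labels of the arrows in $Y$ that are not loops. The component is \emph{nontrivial} if $\Ecal\neq\emptyset$. A nontrivial component is \emph{of first type} if $\lambda_{{}^ab}=\lambda_b$ for all $a,b\in\Ecal$.
\end{definition}

The point of the next proof is to show that $\Ecal$ is a union of orbits. Outside $\Ecal$ there is then nothing to check.

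\begin{lemma}\label{graphlemma}
If $Y$ is of first type, then $\lambda_{{}^ab}=\lambda_b$ for all $a,b\in X$.
\end{lemma}
\begin{proof}
Restricting \textbf{l1} to $Y$ gives
\begin{equation}\label{local}
\lambda_a\lambda_b=\lambda_{{}^ab}\,\lambda_{a^b}.
\end{equation}
For $a,b\in\Ecal$, the hypothesis gives ${}^ba\in\Ecal$ and turns \eqref{local} into $\lambda_{a^b}=\lambda_b^{-1}\lambda_a\lambda_b$, so $a^b\in\Ecal$ too. Hence $\Lcal_b(\Ecal)=\Ecal$ for every $b\in\Ecal$.

For $a\notin\Ecal$ and $b\in\Ecal$, it follows that $a^b,{}^ba\notin\Ecal$. So \eqref{local}, applied to $(a,b)$ and to $(b,a)$, reads $\lambda_b=\lambda_{{}^ab}$ and $\lambda_b=\lambda_{b^a}$.

Thus for every $a\in X$ we have $\Lcal_a(\Ecal)=\Ecal$, and $\lambda_{{}^ab}=\lambda_b$ when $b\in\Ecal$. When $b\notin\Ecal$ we have ${}^ab\notin\Ecal$, and both sides are the identity.
\end{proof}

In the theorem, conditions (1)--(5) are numbered as in \cite[Theorem 5.24]{GM}.

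\begin{theorem}\label{main}
Let $(X,r)$ be a square-free solution of any cardinality. Consider the following conditions.
\begin{enumerate}
\item[(1)] $\mpl(X,r)=2$.
\item[(2)] $\Gcal$ is abelian of order at least $2$.
\item[(3)] $\{\id_X\}\neq\Gcal\subseteq\Aut(X,r)$.
\item[(4)] $\Gamma(X,r)$ has a nontrivial component, and all its nontrivial components are of first type.
\item[(5)] $(X,r)$ is nontrivial, each orbit is a trivial solution, and $A\cup B=A\stu B$ for any disjoint nonempty unions of orbits $A,B$.
\item[$(5')$] $(X,r)$ is nontrivial and has a partition into $r$-invariant trivial solutions $X_i$ such that $X=X_i\stu(X\setminus X_i)$ for every $i$.
\end{enumerate}
Then $(1)$, $(3)$, $(4)$, $(5)$ and $(5')$ are equivalent. They imply $(2)$, and they imply that $\Lcal_a=\Lcal_b$ whenever $a,b$ lie in the same component.
\end{theorem}
\begin{proof}
All the conditions fail for a trivial solution, so let $(X,r)$ be nontrivial. Then $\Gcal\neq\{\id_X\}$ and some component is nontrivial. We compare each condition with \textbf{red}, which is the last assertion of the theorem.

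Lemma~\ref{levellemma} gives $(1)\Leftrightarrow\textbf{red}$. Lemma~\ref{autlemma} gives $(3)\Leftrightarrow\textbf{red}\Rightarrow(2)$. Lemma~\ref{unionlemma} gives $\textbf{red}\Rightarrow(5)$ and $(5')\Rightarrow\textbf{red}$, and $(5)\Rightarrow(5')$ on taking the $X_i$ to be the orbits. Finally, $\textbf{red}\Rightarrow(4)$ by restriction. Under (4), $\Lcal_{{}^ab}$ and $\Lcal_b$ agree on each nontrivial component by Lemma~\ref{graphlemma}, and they fix all other points, so \textbf{red} holds.
\end{proof}

\begin{remark}
For finitely many orbits $X_1,\dots,X_s$, the last part of (5) says that $X=X_1\stu\cdots\stu X_s$ for every order and every bracketing of the factors, which is the wording of \cite{GM}. Condition $(5')$ covers the reading in which the $X_i$ need not be the orbits. The last assertion of the theorem is the supplement attached to (4) in \cite{GM}. We did not assume it in proving $(4)\Rightarrow(1)$.
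\end{remark}

We close by looking at the false implication $(2)\Rightarrow(1)$. The next argument is close to \cite[Corollary 2.3, Lemma 2.4]{CJO}. See also \cite{GC}, where for abelian $\Gcal$ the level is bounded by the number of orbits.

\begin{proposition}\label{two}
If $\Gamma(X,r)$ has at most two nontrivial components, in particular if $|X|\leq5$, then $(2)$ is equivalent to the other conditions of Theorem~\ref{main}.
\end{proposition}
\begin{proof}
Let $\Gcal$ be abelian. Each $\Lcal_x$ fixes $x$, so it fixes the orbit of $x$ pointwise. Suppose that \textbf{red} fails for a pair $a,b$. By \textbf{l1} and commutativity,
\[
\delta:=\Lcal_{{}^ab}\,\Lcal_b^{-1}=\Lcal_a\,\Lcal_{a^b}^{-1}\neq\id_X.
\]
Hence ${}^ab\neq b$ and $a^b\neq a$, so the orbits of $a$ and $b$ are nontrivial. They are distinct because $\Lcal_a$ moves $b$. The two expressions for $\delta$ show that it fixes both orbits pointwise, so there is a third nontrivial orbit.
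\end{proof}

\begin{example}\label{six}
Both bounds in Proposition~\ref{two} are sharp. Let $X=\{a_i,b_i,c_i\mid i\in\mathbb{Z}_2\}$, let $\alpha=(a_0\,a_1)$, $\beta=(b_0\,b_1)$, $\gamma=(c_0\,c_1)$, and put
\[
\Lcal_{a_i}=\beta\gamma^i,\qquad \Lcal_{b_i}=\alpha\gamma^i,\qquad \Lcal_{c_i}=\id_X,\qquad r(x,y)=(\Lcal_x(y),\Lcal_y^{-1}(x)).
\]
Then $r$ flips any pair of elements with the same letter, and interchanges
\[
(a_i,b_j)\leftrightarrow(b_{j+1},a_{i+1}),\qquad (a_i,c_k)\leftrightarrow(c_{k+i},a_i),\qquad (b_j,c_k)\leftrightarrow(c_{k+j},b_j).
\]
So $r$ is involutive and square-free. It satisfies \textbf{l1}: we have
\[
\Lcal_{a_i}\Lcal_{b_j}=\alpha\beta\gamma^{i+j}=\Lcal_{b_{j+1}}\Lcal_{a_{i+1}},
\]
and the other cases follow from $\Lcal_{c_k}=\id_X$ and commutativity. As in \cite{ESS}, \textbf{l1} and $r^2=\id$ show that the bijection $(x,y,z)\mapsto(x,\Lcal_x(y),\Lcal_x\Lcal_y(z))$ conjugates $r^{12}$ and $r^{23}$ to the two adjacent transpositions of coordinates. Hence the braid relation holds.

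The group $\Gcal=\langle\alpha,\beta,\gamma\rangle\cong\mathbb{Z}_2^3$ is abelian. However, ${}^{a_0}b_0=b_1$ and $\Lcal_{b_1}\neq\Lcal_{b_0}$, so \textbf{red} fails. The first retraction identifies only $c_0$ and $c_1$, and the second is the trivial solution on three elements. Therefore $\mpl(X,r)=3$.
\end{example}

\begin{thebibliography}{9}

\bibitem{CJO} F. Ced\'o, E. Jespers and J. Okni\'nski, \emph{Retractability of set theoretic solutions of the Yang-Baxter equation}, Adv. Math. 224 (2010), 2472--2484; arXiv:0903.3478.

\bibitem{Dri} V. G. Drinfeld, \emph{On some unsolved problems in quantum group theory}, in Quantum Groups, Lecture Notes in Math. 1510, Springer, 1992, 1--8.

\bibitem{ESS} P. Etingof, T. Schedler and A. Soloviev, \emph{Set-theoretical solutions to the quantum Yang-Baxter equation}, Duke Math. J. 100 (1999), 169--209.

\bibitem{GC} T. Gateva-Ivanova and P. Cameron, \emph{Multipermutation solutions of the Yang-Baxter equation}, Comm. Math. Phys. 309 (2012), 583--621; arXiv:0907.4276.

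\bibitem{GM} T. Gateva-Ivanova and S. Majid, \emph{Set theoretic solutions of the Yang-Baxter equation, graphs and computations}, J. Symbolic Comput. 42 (2007), 1079--1112; arXiv:0705.1894.

\bibitem{GM2} T. Gateva-Ivanova and S. Majid, \emph{Quantum spaces associated to multipermutation solutions of level two}, Algebr. Represent. Theory 14 (2011), 341--376; arXiv:0806.2928.

\bibitem{JPZ} P. Jedli\v{c}ka, A. Pilitowska and A. Zamojska-Dzienio, \emph{The construction of multipermutation solutions of the Yang-Baxter equation of level 2}, J. Combin. Theory Ser. A 176 (2020), 105295; arXiv:1901.01471.

\end{thebibliography}

\noindent Numbered statements are cited from the arXiv versions.

\end{document}
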